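\documentclass[aps,nofootinbib,amsfonts,eqsecnum]{revtex4}
\usepackage{amsmath}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\eq}[1]{eq.~(\ref{eq:#1})}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\intp}{\int\frac{d^dp}{(2\pi)^d}}
\newcommand{\intz}{\oint\frac{dz}{2\pi i}}

\begin{document}

\title{Derivative expansion of the heat kernel at finite temperature to all
orders}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Closed formulas are obtained for the diagonal matrix elements and the trace of
the heat kernel at finite temperature, at every order of the covariant
derivative expansion. The background may be non Abelian and non stationary, and
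the Polyakov loop is kept exactly. The effective action is shown to admit Chan's
form to all orders and for any momentum weight $h(p)$, as conjectured by
Moral-G\'amez and Salcedo, who reached four derivatives. The coefficients follow
from an $sl(2)$ Casimir equation. The same formulas hold in curved space-time,
where the weight becomes a sum over geodesic loops. The heat kernel expansions
are proved to be asymptotic, with constants independent of the temperature, the
Polyakov loop and the injectivity radius.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:1}

One-loop effective actions, anomalies and spectral densities can all be derived
from the heat kernel of the fluctuation operator \cite{Vassilevich}. For a
Klein-Gordon operator $K=D^2+X$ the kernel is usually expanded in operators of
increasing dimension. At finite temperature the coefficients depend on the
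untraced Polyakov loop. They were computed through dimension six in
\cite{Megias}.

The covariant derivative expansion is a resummation in which the matrix $X$ is
kept to all orders. At zero temperature Chan \cite{Chan} found the effective
action to four derivatives in a very economical form: a momentum integral of a
polynomial in the propagator and its covariant derivatives, with no parametric
integral. The six-derivative terms were added in \cite{Caro}, and the
corresponding heat kernel is given in \cite{Salcedo04}. In curved space-time a
Chan's form was obtained to four derivatives by fitting an ansatz
\cite{Salcedo07}. That work left open both a direct derivation and the
mathematical status of the series.

The extension to finite temperature is due to Moral-G\'amez and Salcedo
\cite{MS}. They adapted the covariant symbols of Pletnev and Banin \cite{PB} to
a compact time direction (see also \cite{Brauner}) and computed the heat kernel
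to four derivatives. To that order they found, again with the help of an ansatz,
that Chan's form survives with an arbitrary weight $h(p)$ in the loop integral.
They proposed three further statements: (i) the covariant symbol of the
propagator has a polynomial form at every order, (ii) Chan's form exists at
every order, and (iii) it extends to curved space-time.

Later work at finite temperature has dealt with operators of fixed dimension
\cite{CM,Matchotter,BRS}, or with nonlocal form factors at fixed order in the
external fields \cite{BHK,HK}. As far as we know, the general thermal derivative
expansion has not been taken beyond \cite{MS}. On the mathematical side, B\"ar
and Pf\"affle \cite{BP} established the semiclassical expansion of the heat
kernel on a fixed compact manifold. In their limit paths that wind around the
manifold are exponentially suppressed, so the thermal terms are not seen.

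In the present work we give closed formulas for all orders and prove (i) and
(ii). We also prove (iii) for the weight determined by the geometry of any
closed manifold, and bound the error of the truncated heat kernel. The main new
ingredient is an identity for the trace of the logarithm of a sum of two
arbitrary operators. Since it does not refer to space-time, it explains why
Chan's form is insensitive to the weight, the dimension and the curvature.

Some of our tools are borrowed. The commutator expansion of the resolvent goes
back to Agmon and Kannai \cite{AK}, and was applied to heat invariants by
Polterovich \cite{Polterovich}. Our formula for the diagonal elements combines
that idea with the symbols of \cite{PB,MS}. Fixing a series through a Casimir
equation is familiar from conformal blocks \cite{DO}. The error bound uses a
standard parametrix \cite{BGV}, lifted to a ball of the tangent space as in
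\cite{CGT}.

Section \ref{sec:2} collects what is needed about covariant symbols. Section
\ref{sec:3} contains the main formula, eqs.~(\ref{eq:mu})--(\ref{eq:chan}), and
its proof. In Section \ref{sec:4} we obtain the heat kernel, display the terms
with up to five derivatives and compare with known results. Curved space-time
and the error bounds, eqs.~(\ref{eq:bound1}) and (\ref{eq:bound2}), are treated
in Section \ref{sec:5}. Conclusions are in Section \ref{sec:6}, and three
appendices complete the derivations.

\section{Covariant symbols}
\label{sec:2}

\subsection{General considerations}

Space-time is Euclidean and $d$-dimensional, and
\begin{equation}
K=\Delta+X,\qquad \Delta=D_\mu D_\mu,\qquad F_{\mu\nu}=[D_\mu,D_\nu].
\end{equation}
Covariant derivatives add indices on the left, so that
$X_\mu=\hat D_\mu X=[D_\mu,X]$ and $F_{\alpha\mu\nu}=\hat D_\alpha F_{\mu\nu}$.
The {\em order} of a term is the number of derivatives carried by its external
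fields, with $F_{\mu\nu}$ and the Riemann tensor counting as two. The Polyakov
loop $\Omega=e^{-\beta D_0}$, $\beta=1/T$, counts as zero and always stands at
the left. This is the counting of \cite{MS}. We also define
\begin{equation}
N=(z-X)^{-1},\qquad \theta=-\partial_z,\qquad \theta N=N^2 .
\end{equation}

An expression is in {\em $N$-form} if each of its orders is a polynomial in
$p_\mu$, $N$, the curvatures, and their covariant derivatives. An isolated
$-\log N$ is allowed. Our $N$ does not depend on $p_\mu$. The propagator used in
\cite{MS} results from a final shift $z\to z+p^2$, which we always display.

\subsection{Flat space-time and $h$-spaces}

The covariant symbol of an operator $Y(D,X)$ is
$\bar Y=e^{i\partial^pD}\,Y(D+ip,X)\,e^{-i\partial^pD}$, with
$\partial^p_\mu=\partial/\partial p_\mu$ \cite{PB}. This map preserves products,
and
\begin{equation}
\bar D_\mu=ip_\mu+\sum_{n\ge1}\frac{n\,i^n}{(n+1)!}
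F_{\alpha_1\ldots\alpha_n\mu}\,\partial^p_{\alpha_1}\cdots\partial^p_{\alpha_n},
\qquad
\bar X=\sum_{n\ge0}\frac{i^n}{n!}X_{\alpha_1\ldots\alpha_n}
\partial^p_{\alpha_1}\cdots\partial^p_{\alpha_n}.
\label{eq:bar}
\end{equation}
We write $Y^\sharp=\bar Y\,1$ for the function of $p$ obtained by applying
$\bar Y$ to the constant $1$.

For a weight $h(p)$, the diagonal elements are defined and evaluated in
\cite{MS} as
\begin{equation}
\langle x|Y|x\rangle_h=\intp\,h(p)\,Y(D+ip,X)=\intp\,h(p+iD)\,Y^\sharp .
\label{eq:h}
\end{equation}
The trace is $\Tr_hY=\int d^dx\,\tr\langle x|Y|x\rangle_h$. Commutators in the
expansion of $Y(D+ip,X)$ do not contribute to it. Zero temperature corresponds
to $h=1$. The Matsubara sum corresponds to
\begin{equation}
h(p+iD)=\sum_{k\in\mathbb Z}(\pm\Omega)^k e^{ik\beta p_0},
\label{eq:hM}
\end{equation}
with the lower sign for fermions. For a generic $h$ these are rules for formal
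series, and we use them in that sense. Section \ref{sec:5} does not rely on
them.

\subsection{Curved space-time}
\label{sec:2C}

Choose Riemann normal coordinates $\xi$ and the radial gauge around a point $x$.
Expand the coefficients of a differential operator $Y$ in powers of $\xi$, and
define $\bar Y$ by the Fourier rules $\xi\to i\partial^p$ and
$\partial_\xi\to ip$. Products are again preserved, the coefficients are tensors
at $x$, and in flat space one recovers \eq{bar}. (Covariant symbols in curved
space were introduced in \cite{Salcedo06}, with a different convention.) In this
description $Y^\sharp$ is the Fourier transform of $Y\delta_x$, where $\delta_x$
is the delta function at $x$.

In both the flat and the curved case $\bar\Delta+p^2$ starts at second order.
Hence
\begin{equation}
e^{s\bar\Delta}=e^{-sp^2}\,\cU(s),\qquad
\cU(s)=\sum_{r\ge0}\int_{s>s_1>\cdots>s_r>0}\!\!d^rs\;
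{\mathcal V}(s_1)\cdots{\mathcal V}(s_r),\qquad
{\mathcal V}(s)=(\bar\Delta+p^2)\big|_{\partial^p\to\partial^p-2sp}.
\label{eq:U}
\end{equation}
The part $\cU_n$ of order $n$ involves only $r\le n/2$. It is a polynomial in
$s$, $p$ and $\partial^p$, and does not contain $X$. In particular $\cU(\theta)$
is well defined order by order.

\section{Chan's form to all orders}
\label{sec:3}

\subsection{The closed formula}
\label{sec:3A}

Let $LY=[Y,\Delta]$. Set $w_{00}=N$ and, for $1\le m\le k$,
\begin{equation}
w_{km}=\sum_{\substack{a_1+\cdots+a_m=k\\ a_i\ge1}}
L^{a_m}\Big(\cdots L^{a_2}\big(L^{a_1}(N)\,N\big)\cdots N\Big)N .
\label{eq:w}
\end{equation}
For example, $w_{21}=(L^2N)N$ and $w_{32}=L((L^2N)N)N+L^2((LN)N)N$. Define
\begin{equation}
\boxed{\;
\mu=-\log N+\sum_{k\ge2}\mu_k,\qquad
\mu_k=\sum_{m=1}^{k-1}c_{km}\,\theta^{\,k-1-m}w_{km},\qquad
c_{km}=\frac{(k-m)!\,m!\,(m-1)!}{2\,k!\,(k-1)!}\;}
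\label{eq:mu}
\end{equation}
and
\begin{equation}
g=\sum_{k\ge0}w_{kk},\qquad
\cG(z)=\cU(\theta)\,g^\sharp,\qquad
\cM(z)=\cU(\theta)\,\mu^\sharp .
\label{eq:GM}
\end{equation}
Our main result is that, {\em for every weight $h$ and to all orders in the
derivative expansion,}
\begin{eqnarray}
\langle x|(z-K)^{-1}|x\rangle_h&=&\intp\,h(p+iD)\,\cG(z+p^2),
\label{eq:prop}\\
\Tr_h\log(z-K)&=&\int\frac{d^dx\,d^dp}{(2\pi)^d}\,
\tr\big[h(p+iD)\,\cM(z+p^2)\big],
\label{eq:chan}
\end{eqnarray}
{\em and both $\cG$ and $\cM$ are in $N$-form.} Thus \eq{chan} is Chan's form.

The $N$-form follows from counting derivatives. Since $\Delta$ has a scalar
principal symbol, each $L$ raises the degree of a differential operator by at
most one. Of the $2k$ derivatives in $w_{km}$, at most $k$ remain free, so at
least $k$ are carried by the external fields. Only $k\le n$ contributes at order
$n$, and the result is a polynomial. Eqs.~(\ref{eq:prop}) and (\ref{eq:chan})
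are proved in the next three subsections.

\subsection{The algebra of two letters}

For the moment $\Delta$ and $N$ are free noncommuting letters, and series are
graded by the number of $\Delta$'s. The sign $\equiv$ means equality up to a sum
of commutators in each degree. Any derivation respects this relation.

We use three derivations that annihilate $\Delta$,
\begin{equation}
\theta N=N^2,\qquad HN=N,\qquad \eta N=1 .
\end{equation}
They generate the M\"obius transformations of $N$, and obey $[H,\theta]=\theta$,
$[H,\eta]=-\eta$ and $[\eta,\theta]=2H$. All three commute with the Casimir
operator
\begin{equation}
\cC=H(H-1)-\theta\eta .
\end{equation}
A fourth derivation, $\partial_\Delta$, sends $\Delta$ to $1$ and $N$ to $0$.

Let $\cB$ be the algebra generated by $1$ and the $L^jN$, $j\ge0$. Using
$u\Delta=\Delta u+Lu$, any $f$ can be written as $\sum_l\Delta^lu_l$ with
$u_l\in\cB$. The $u_l$ are unique, because $\partial_\Delta$ annihilates $\cB$.
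Put $\sigma f=u_0$. Then $\sigma$ commutes with $\theta$, $H$ and $\eta$, and
\begin{equation}
\sigma(\Delta f)=0,\qquad \sigma(f\Delta)=L\,\sigma f,\qquad
\sigma(fN)=(\sigma f)N .
\label{eq:sigma}
\end{equation}
It follows that $w_{km}=\sigma v_{km}$, where
\begin{equation}
v_{km}=\sum_{\substack{a_1+\cdots+a_m=k\\ a_i\ge1}}
N\Delta^{a_1}N\Delta^{a_2}\cdots\Delta^{a_m}N .
\end{equation}

Next define
\begin{equation}
Eu=\sum_{l\ge0}\frac1{l!}\,\Delta^l\,\theta^lu .
\end{equation}
This map commutes with $\theta$, $L$ and $\cC$. It has the property
\begin{equation}
\partial_\Delta f=\theta f\quad\Longrightarrow\quad f=E\sigma f ,
\label{eq:lift}
\end{equation}
since the hypothesis says that $(l+1)u_{l+1}=\theta u_l$.

The propagator $G=(N^{-1}-\Delta)^{-1}=\sum_kN(\Delta N)^k$ satisfies
$\partial_\Delta G=G^2=\theta G$. The derivation $\partial_\Delta-\theta$
therefore annihilates $G$, $[\Delta,G]$ and $[\Delta,G]^2$, and \eq{lift} gives
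\begin{equation}
G=Eg,\qquad [\Delta,G]^2=E\sigma\big([\Delta,G]^2\big).
\label{eq:GE}
\end{equation}

For the logarithm we have the usual expansion under the trace,
\begin{equation}
\log(N^{-1}-\Delta)\equiv-\log N+\Lambda,\qquad
\Lambda=-\sum_{k\ge1}\frac1k(\Delta N)^k .
\end{equation}
This representative does not satisfy the hypothesis of \eq{lift}, which is the
obstacle met in \cite{MS}. We shall prove that nevertheless
\begin{equation}
\log(N^{-1}-\Delta)\equiv E\mu .
\label{eq:key}
\end{equation}

\subsection{The Casimir equation}

Let $v=\sum_{k\ge2}\sum_{m<k}c_{km}\theta^{k-1-m}v_{km}$, so that
$\mu=-\log N+\sigma v$. Since $\theta^l\log N=(l-1)!\,N^l$ for $l\ge1$, \eq{key}
states that $Z\equiv0$, where
\begin{equation}
Z=\Lambda+\sum_{k\ge1}\frac1k\Delta^kN^k-E\sigma v .
\label{eq:Z}
\end{equation}
We apply $\cC$ to each of the three terms, and then determine the kernel of
$\cC$.

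\subsubsection{The logarithm}

Put $S=(1-\Delta N)^{-1}\Delta$. For any derivation $\delta$ with
$\delta\Delta=0$ one has $\delta\Lambda\equiv-S\,\delta N$ and
$\delta S=S\,\delta N\,S$. Hence
\begin{equation}
H\Lambda\equiv-SN,\qquad H^2\Lambda\equiv-SN-SNSN,\qquad
\theta\eta\Lambda\equiv-SN^2S .
\end{equation}
Therefore $\cC\Lambda\equiv SN^2S-SNSN\equiv-\frac12[S,N]^2$. But $SN=\Delta G$
and $NS=G\Delta$, so
\begin{equation}
\cC\Lambda\equiv-\frac12[\Delta,G]^2 .
\label{eq:casimir}
\end{equation}
The Casimir operator has turned the logarithm into an expression to which
\eq{lift} does apply. The second term of \eq{Z} contributes nothing, because
$\cC N^k=0$.

\subsubsection{The series $v$}

Let $\cJ$ be the span of the words that begin or end with $\Delta$. It is stable
under $\theta$, $H$ and $\eta$. By \eq{sigma}, $E\sigma(\Delta f)=0$ and
$E\sigma(f\Delta)=L\,E\sigma f$, which is a commutator. So $E\sigma\cJ\equiv0$.

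The derivation $\eta$ deletes one letter $N$ from $v_{km}$. Deleting the first
or the last gives a word in $\cJ$. Deleting any other merges two adjacent powers
of $\Delta$. A given sequence of $m-1$ positive exponents with sum $k$ arises in
this way $\sum_i(a_i-1)=k-m+1$ times. Also, $v_{km}$ has $m+1$ letters $N$.
Thus, with $v_{k0}=0$,
\begin{equation}
\cC v_{km}=m(m+1)\,v_{km}-(k-m+1)\,\theta v_{k,m-1}\pmod{\cJ}.
\end{equation}
The coefficients in \eq{mu} satisfy
\begin{equation}
(k-m+1)\,c_{km}=m(m-1)\,c_{k,m-1}\quad(m\ge2),\qquad
k(k-1)\,c_{k,k-1}=\frac12 .
\end{equation}
The sum over $m$ in $\cC v$ therefore telescopes:
\begin{equation}
\cC v=\frac12\sum_{k\ge2}v_{k,k-1}=\frac12G\Delta^2G
=-\frac12[\Delta,G]^2\pmod{\cJ}.
\end{equation}
Applying $E\sigma$ and using \eq{GE}, we get
$\cC E\sigma v\equiv-\frac12[\Delta,G]^2$. Comparison with \eq{casimir} shows
that $\cC Z\equiv0$.

\subsubsection{Uniqueness}

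Every word of $Z$ has as many $N$'s as $\Delta$'s. Let $Z_k$ be the part with
$k$ of each. Since $\cC\eta^rZ_k\equiv0$,
\begin{equation}
(k-r)(k-r-1)\,\eta^rZ_k\equiv\theta\,\eta^{r+1}Z_k .
\end{equation}
Using this for $r=0,\ldots,k-2$ makes $Z_k$ equivalent to a multiple of
$\theta^{k-1}\eta^{k-1}Z_k$. The words in $\eta^{k-1}Z_k$ contain a single $N$,
so they are cyclic permutations of $\Delta^kN$. Hence $Z_k\equiv c\,\Delta^kN^k$
for some number $c$.

Now let the two letters commute. All commutators vanish, including $\sigma v$,
and the first two terms of \eq{Z} cancel. So $c=0$, and \eq{key} is proved.

\subsection{From operators to symbols}

Under $D\to D+ip$ the operator $z-K$ becomes $z+p^2-X-V$, with
$V=2ip_\mu D_\mu+D^2$. In eqs.~(\ref{eq:GE}) and (\ref{eq:key}) we may replace
the two letters by $V$ and $N(z+p^2)$. Each power of $D$ then receives finitely
many contributions.

An element $u$ of $\cB$ contains $V$ only in commutators, where it can be
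replaced by $V-p^2=(D+ip)^2$. The shift $z\to z+p^2$ is the operator
$e^{-\theta p^2}$. Consequently $Eu$ becomes
\begin{equation}
e^{\theta(D+ip)^2}\,u(D+ip,X),
\label{eq:shifted}
\end{equation}
and the same holds for $u=-\log N$. This depends on $D$ and $p$ only through
$D+ip$, so the second equality of \eq{h} applies to it.

The covariant symbol of $e^{s\Delta}u$ is $e^{-sp^2}\cU(s)\bar u$. At each order
this is an identity between polynomials in $s$ multiplied by $e^{-sp^2}$, so it
remains true for $s=\theta$. The covariant symbol of \eq{shifted} is thus
$\cU(\theta)\bar u$, evaluated at $z+p^2$. Taking $u=g$ proves \eq{prop}, and
shows that the whole covariant symbol of the propagator is in $N$-form. Taking
$u=\mu$ proves \eq{chan}. These are statements (i) and (ii).

\section{Heat kernel at finite temperature}
\label{sec:4}

\subsection{Diagonal and traced coefficients}

Write the weight as $h_x(p)=\sum_y\Omega_y\,e^{ipy}$. In \eq{hM} the vectors $y$
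point along the time axis, with $y_0=k\beta$ and $\Omega_y=(\pm\Omega)^k$. For
$\Phi$ in $N$-form define
\begin{eqnarray}
\cI[\Phi]&=&\intp\,h_x(p)\,e^{-\tau p^2}\intz\,e^{\tau z}\,\Phi
\nonumber\\
&=&\frac1{(4\pi\tau)^{d/2}}\sum_y\Omega_y\,e^{-y^2/4\tau}\intz\,e^{\tau z}
\Big[e^{(\partial^p)^2/4\tau}\Phi\Big]_{p=iy/2\tau},
\label{eq:I}
\end{eqnarray}
where the contour encloses the spectrum of $X$. Cauchy's formula, applied to
\eq{prop} and to the $z$ derivative of \eq{chan}, gives the terms of order $n$:
\begin{equation}
\langle x|e^{\tau K}|x\rangle_n=\cI[\cG_n],\qquad
\big(\Tr\,e^{\tau K}\big)_n=\int d^dx\,\tr\cI[\partial_z\cM_n].
\label{eq:heat}
\end{equation}
Up to the factor $\tau^{n/2}(4\pi\tau)^{-d/2}$, these are the coefficients
$A_{n/2}$ and $B_{n/2}$ of \cite{MS}, now for every $n$. The traced ones are
defined only up to cyclic permutations and integration by parts, which mix
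orders at finite temperature.

The diagonal formula can also be obtained directly, in flat or curved space.
From \eq{w}, $g\,(z-X)=1+Lg$, that is, $(z+\Delta)g=1+gK$. Hence
$P(\tau)=e^{\tau\bar\Delta}\intz\,e^{\tau z}\bar g$ obeys
$\partial_\tau P=P\bar K$. Moreover $P(0)=1$, because $g-N=O(z^{-2})$. So
$P(\tau)=e^{\tau\bar K}$. Inside the contour integral $\tau$ can be traded for
$\theta$, and
\begin{equation}
e^{\tau\bar K}\,1=e^{-\tau p^2}\intz\,e^{\tau z}\,\cG .
\label{eq:eK}
\end{equation}

\subsection{Explicit evaluation in flat space-time}

The symbols $w_{km}^\sharp$ can be computed without handling free derivatives.
From $Y(D+ip,X)=e^{-i\partial^pD}Y^\sharp$ one finds
$[D_\mu,Y]^\sharp=\cD_\mu Y^\sharp$, where
\begin{equation}
\cD_\mu=\hat D_\mu+\sum_{n\ge1}\frac{i^n}{n!}F_{\alpha_1\ldots\alpha_n\mu}\,
\partial^p_{\alpha_1}\cdots\partial^p_{\alpha_n}.
\end{equation}
In addition $(YN)^\sharp=Y^\sharp N$ and
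$LY=[D_\mu,[D_\mu,Y]]-2D_\mu[D_\mu,Y]$. So $w_{km}^\sharp$ is given by \eq{w}
with the replacement
\begin{equation}
L\to\cD_\mu\cD_\mu-2\bar D_\mu\cD_\mu .
\label{eq:L}
\end{equation}
If $F_{\mu\nu}=0$, with any Polyakov loop, this is
$\hat D^2-2ip_\mu\hat D_\mu$, and $\cU=1$.

To display the general case through fifth order, let
\begin{equation}
Y'=2ip_\mu\hat D_\mu Y,\qquad W_\mu=2ip_\nu F_{\nu\mu},\qquad
J_\mu=F_{\nu\mu\nu}.
\label{eq:abbr}
\end{equation}
The lowest orders of eqs.~(\ref{eq:L}) and (\ref{eq:U}) are
\begin{eqnarray}
L_1&=&-2ip_\mu\hat D_\mu,\qquad
L_2=\hat D^2+iW_\alpha\partial^p_\alpha,\qquad
L_3=i(J_\alpha+F_{\alpha\mu}\hat D_\mu)\partial^p_\alpha
-\frac12W_{\alpha\beta}\partial^p_\alpha\partial^p_\beta,
\nonumber\\
\cU_2&=&-\frac{i\theta}2W_\alpha\partial^p_\alpha,\qquad
\cU_3=\frac\theta3\big(W_{\alpha\beta}\partial^p_\alpha\partial^p_\beta
-iJ_\alpha\partial^p_\alpha\big)
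-\frac{\theta^2}6\big(W_{\mu\mu}-iW'_\alpha\partial^p_\alpha\big).
\end{eqnarray}
$L_4$ is not yet needed, since each of its terms has at least two momentum
derivatives. Let $m_n$ be the part of order $n$ in the symbol of
\begin{eqnarray}
\sum_{k=2}^5\mu_k&=&\frac14w_{21}+\frac1{12}\big(w_{32}+\theta w_{31}\big)
+\frac1{24}w_{43}+\frac\theta{72}w_{42}+\frac{\theta^2}{48}w_{41}
\nonumber\\
&&+\frac1{40}w_{54}+\frac\theta{240}w_{53}+\frac{\theta^2}{480}w_{52}
+\frac{\theta^3}{240}w_{51}.
\end{eqnarray}
It is obtained by putting $L=L_1+L_2+L_3$ in \eq{w} and keeping the terms in
which the labels of the $L$'s add up to $n$. Then $\cM_0=-\log N$, $\cM_1=0$,
and
\begin{eqnarray}
\cM_2&=&m_2=\frac14N''N,
\nonumber\\
\cM_3&=&m_3+\frac16W_{\mu\mu}N^2,
\nonumber\\
\cM_4&=&m_4+\cU_2m_2-\frac14F_{\mu\nu}F_{\mu\nu}N^2
-\frac16\big(W'_{\mu\mu}+W_\mu W_\mu\big)N^3,
\nonumber\\
\cM_5&=&m_5+\cU_2m_3+\cU_3m_2
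+\frac1{20}\big(3W''_{\mu\mu}+4W_\mu W'_\mu+6W'_\mu W_\mu\big)N^4
\nonumber\\
&&+\frac1{15}\big(2W_{\nu\nu\mu\mu}-3W_\mu J_\mu-2J_\mu W_\mu
+4F_{\mu\nu}F'_{\mu\nu}+6F'_{\mu\nu}F_{\mu\nu}\big)N^3 .
\label{eq:M5}
\end{eqnarray}
The terms without $m_n$ come from $-\cU(\theta)\log N$ and are derived in
Appendix \ref{app:C}.

\subsection{Comparison with known results}

\subsubsection{Third order}

Subtracting the commutator $\frac14L((LN)N)$ from $\mu_2$ leaves
$-\frac14(LN)^2$. Its symbol is $p_\mu p_\nu N_\mu N_\nu$ at second order. At
third order it is $\frac14\{N',N_{\mu\mu}\}+\frac12(N')_\mu N_\mu$. In the
highest order retained, cyclic permutations and integration by parts act in the
ordinary way. They remove this last expression, and give
\begin{equation}
\cM\simeq-\log N+p_\mu p_\nu N_\mu N_\nu
-\frac i3p_\mu\{N,N_\nu\}F_{\mu\nu}+\frac1{12}N''[N,N']+O(D^4).
\end{equation}
This is the result of \cite{MS} through three derivatives.

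\subsubsection{Gauge field terms at fourth order}

Let $X$ be covariantly constant, so that $m_n=0$. The expression
$\cD_\mu(W_\mu N^2)$, with $N$ taken at $z+p^2$, is the symbol of a commutator.
Through fourth order it equals
$W_{\mu\mu}N^2-2F_{\mu\nu}F_{\mu\nu}N^2-2W_\mu W_\mu N^3$. Using it to eliminate
$\cM_3$, and dropping a total derivative, turns $\cM_4$ into
\begin{equation}
\frac1{12}F_{\mu\nu}F_{\mu\nu}N^2
-\frac23p_\mu p_\nu F_{\mu\alpha}F_{\nu\alpha}N^3 .
\end{equation}
Both coefficients agree with \cite{MS}.

\subsubsection{All orders in derivatives, second order in $X$}

Let $\Delta$ be a diagonal matrix with entries $\omega_i$, and put $\tau=1$ and
$\epsilon=\omega_j-\omega_i$. At second order in $X$,
$(w_{km})_{ii}=\binom{k-1}{m-1}z^{-m-3}\sum_j\epsilon^kX_{ij}X_{ji}$. According
to \eq{key}, the coefficient of $e^{\omega_i}X_{ij}X_{ji}$ in
$\Tr\,e^{\Delta+X}$ is then
\begin{equation}
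\frac12-\sum_{k\ge2}\frac{\epsilon^k}{2\,k!}\sum_{m=1}^{k-1}\frac1{(m+1)(m+2)}
=\frac{e^\epsilon-1}{2\epsilon}-\frac{e^\epsilon-1}4 .
\end{equation}
The last term cancels between $(i,j)$ and $(j,i)$. The first is the exact result
of second order perturbation theory. Every $c_{km}$ enters this test.

\section{Curved space-time and the remainder}
\label{sec:5}

\subsection{Statement}

An arbitrary function $h(p)$ has no covariant meaning on a curved manifold.
There is, however, a natural weight, given by the geodesics that leave $x$ and
return to it.

Let $M$ be a closed Riemannian manifold. Let $D$ be a unitary connection on a
Hermitian bundle over $M$, and let $X$ be Hermitian. Antiperiodic boundary
conditions are included as a sign in the holonomy. We use units $\tau=1$. The
background is assumed to vary slowly: for some $0<\lambda\le1$ and all $j\ge0$,
\begin{equation}
|\hat D^jX|\le b_j\lambda^j,\qquad
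|\hat D^jF|+|\hat D^j\,{\rm Riem}|\le b_j\lambda^{j+2}.
\label{eq:slow}
\end{equation}
No assumption is made on the injectivity radius or on the holonomies.

There is a $\rho>0$, depending only on $d$ and $b_0$, such that $\exp_x$ is
nonsingular for $|\xi|\le2\rho/\lambda$, and the pulled-back metric is there
within a factor of two of the Euclidean one. Define
\begin{equation}
h_x(p)=\sum_{\substack{\exp_xy=x\\ |y|\le\rho/\lambda}}\Omega_y\,e^{ipy},
\qquad
\nu=\sup_{x,x'}\sum_{\substack{\exp_x\xi=x'\\ |\xi|\le2\rho/\lambda}}
e^{-\xi^2/8},
\label{eq:hx}
\end{equation}
where $\Omega_y$ is the parallel transport along $t\mapsto\exp_x(ty)$,
$0\le t\le1$. Let $\cG$ and $\cM$ be given by \eq{GM} with the symbols of
Section \ref{sec:2C}, and let $\cI$ be given by \eq{I} with this weight.
{\em Then, for every $n$,}
\begin{eqnarray}
\Big|\langle x|e^K|x\rangle-\sum_{j\le n}\cI[\cG_j]\Big|
&\le&C\,\nu\,\lambda^{n+1},
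\label{eq:bound1}\\
\Big|\Tr\,e^K-\sum_{j\le n}\int_M\tr\cI[\partial_z\cM_j]\Big|
&\le&C\,\nu\,\lambda^{n+1}\,{\rm vol}(M).
\label{eq:bound2}
\end{eqnarray}
{\em The constant $C$ depends only on $n$, $d$, the rank of the bundle and
finitely many $b_j$.} Below, $C$ stands for any such constant.

Consider a flat rectangular torus with time period $\beta$ and spatial sides at
least $1$. Then $\nu\le C(1+T)$, which is the size of the free bosonic heat
kernel itself. The loops longer than $\rho/\lambda$ contribute at most
$C(1+T)\lambda^{n+1}$ and may be restored. Thus \eq{heat} is an asymptotic
expansion, uniformly in $\Omega$ and, relative to that size, in $T$.

On a general $M$, integrating the traced expansion over the proper time term by
term gives \eq{chan}, with $h(p+iD)$ replaced by $h_x(p)$. This is the sense in
which we establish statement (iii).

As an example, the scalar heat kernel in normal coordinates carries the
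well-known factor $1+\frac1{12}R_{\mu\nu}\xi_\mu\xi_\nu+\frac s6R+\cdots$. Its
Fourier transform gives
$\cU_2(s)1=\frac s3R-\frac{s^2}3R_{\mu\nu}p_\mu p_\nu$. Hence
\begin{equation}
\cM_2=-p_\mu p_\nu N_{\mu\nu}N-\frac13RN+\frac13p_\mu p_\nu R_{\mu\nu}N^2 .
\end{equation}
For $h_x=1$ the last two terms reproduce the contribution $\frac16R\,e^X$ of
\cite{Salcedo07}.

\subsection{Diagonal matrix elements}

Appendix \ref{app:A} proves that, for any fixed multi-index $\alpha$ and fixed
$0<t\le1$,
\begin{equation}
\Big|\big(e^{tK}\partial^\alpha\delta_x\big)(x)
-\intp\,h_x(p)\,\big[e^{t\bar K}\big]_{\le n}(ip)^\alpha\Big|
\le C\nu\lambda^{n+1}.
\label{eq:local}
\end{equation}
It also shows that the term of order $j$ in the integral is bounded by
$C\nu\lambda^j$. Here $C$ may depend on $\alpha$ and $t$ as well. The case
$\alpha=0$, $t=1$, together with \eq{eK}, is \eq{bound1}. The case $X=0$,
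$t=1/4$ gives
\begin{equation}
\Tr\,e^{\Delta/4}\le C\,\nu\,{\rm vol}(M).
\label{eq:trfree}
\end{equation}

\subsection{The trace}

Let $\varepsilon=\nu\lambda^{n+1}{\rm vol}(M)$. For a polynomial $u\in\cB$,
regarded as a differential operator on $M$, put
\begin{equation}
\langle u\rangle=\oint_{|z|=b_0+1}\frac{dz}{2\pi i}\,e^z\,\Tr\big(e^\Delta u\big).
\end{equation}
The relations $\langle Lu\rangle=0$ and $\langle\theta u\rangle=\langle u\rangle$
are exact. The distribution $u\delta_x$ is a finite combination of the
$\partial^\alpha\delta_x$, with Fourier transform $u^\sharp$. So \eq{local}, for
$X=0$, yields
\begin{equation}
\langle u\rangle=\int_M\tr\cI\big[(\cU(\theta)u^\sharp)_{\le n}\big]
+O(\varepsilon).
\end{equation}
By this and \eq{bound1}, it suffices to prove that
\begin{equation}
\big\langle(g+\theta\mu)_{[n]}\big\rangle=O(\varepsilon),
\label{eq:goal}
\end{equation}
where $[n]$ keeps the terms with at most $n$ letters $\Delta$.

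Applying $\theta$ to \eq{key} gives $-G\equiv E\theta\mu$, so
$E(g+\theta\mu)\equiv0$. Appendix \ref{app:B} shows that $g+\theta\mu$ must then
be a sum, finite in each degree, of terms $Lc$ and
\begin{equation}
\kappa(a,b)=ab-\sum_{j\ge0}\frac1{j!}\,\theta^j\big((L^jb)\,a\big),
\label{eq:kappa}
\end{equation}
with homogeneous $a,b,c\in\cB$. The terms $Lc$ drop out of \eq{goal}. For the
others, suppose $ab$ has $k\le n$ letters $\Delta$, and let $r=n+1-k$. Use
$\Tr(e^\Delta ab)=\Tr(b\,e^\Delta a)$ and Taylor's formula for the function
$e^{(1-s)\Delta}b\,e^{s\Delta}$. This gives
\begin{equation}
\langle\kappa(a,b)_{[n]}\rangle=\intz\,e^z\int_0^1ds\,\frac{(1-s)^{r-1}}{(r-1)!}\,
\Tr\big(e^{(1-s)\Delta}(L^rb)\,e^{s\Delta}a\big).
\label{eq:taylor}
\end{equation}

To bound the trace we use Sobolev norms. The operators $(D^*)^jD^j$ and
$(-\Delta)^j$ differ by one of degree at most $2j-2$, whose coefficients are
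built from the curvatures. By induction on $j$ and integration by parts, the
norms $\sum_{i\le j}\|D^i\psi\|$ and $\|(1-\Delta)^{j/2}\psi\|$ are equivalent,
with constants of the type $C$.

An element of $\cB$ with $l$ letters $\Delta$ has degree at most $l$. Its
coefficients, and their derivatives, are $O(\lambda^l)$ by Section \ref{sec:3A}.
It therefore maps the Sobolev space of index $j+l$ to that of index $j$ with
norm at most $C\lambda^l$. By the spectral theorem $e^{s\Delta}$ is uniformly
bounded on each of these spaces, and for $s\ge1/4$ it maps $L^2$ boundedly into
each. Thus, for $s\ge1/2$,
\begin{equation}
\big\|a\,e^{(1-s)\Delta}(L^rb)\,e^{(s-1/4)\Delta}\big\|\le C\lambda^{n+1}.
\end{equation}
For $s\le1/2$ the same bound holds for
$(L^rb)\,e^{s\Delta}a\,e^{(3/4-s)\Delta}$. In both cases the trace in
\eq{taylor} is at most $C\lambda^{n+1}\Tr\,e^{\Delta/4}$ in absolute value. With
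\eq{trfree} this proves \eq{goal}, and hence \eq{bound2}.

\section{Summary and conclusions}
\label{sec:6}

The covariant derivative expansion at finite temperature, previously known to
four derivatives, has been obtained in closed form at every order. This covers
the propagator, the diagonal elements and the trace of the heat kernel, and the
effective action in Chan's form. Setting $h=1$ extends also the zero temperature
results, which reached six derivatives in flat space and four in curved space.

The result rests on \eq{casimir}: under the trace, the Casimir operator of the
M\"obius group turns the logarithm into the square of a commutator. The ratios
of factorials in \eq{mu} come from inverting that operator. The curvature enters
only when symbols are taken, and the topology only through the weight.

Three limitations should be noted. First, our expressions are not reduced to a
minimal basis of operators, so at low orders they are longer than those of
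\cite{MS}. Second, the error bounds concern the heat kernel at fixed proper
time. The expansion of the effective action is understood term by term, and no
convergence is claimed. Third, the bounds assume a unitary connection. A real
chemical potential is covered by the formulas, through the Polyakov loop, but
not by the bounds.

\appendix

\section{The local estimate}
\label{app:A}

Here we prove \eq{local}. Pull $K$ back by $\exp_x$ to the ball
$|\xi|\le2\rho/\lambda$, in the radial gauge. We use the following standard fact
\cite{Eichhorn}. In normal coordinates and the radial gauge, the derivatives of
the metric and of the connection coefficients are bounded in terms of the radius
and of the covariant derivatives of the curvatures. Rescaling by $\lambda$ and
using \eq{slow},
\begin{equation}
K=g^{\mu\nu}(\lambda\xi)\,\partial_\mu\partial_\nu
+\lambda\,q^\mu(\lambda\xi)\,\partial_\mu+\lambda^2q(\lambda\xi)
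+\tilde X(\lambda\xi),
\end{equation}
where each derivative of $g^{\mu\nu}$, $q^\mu$, $q$ and $\tilde X$ is bounded by
some $C$.

Let $K_i$ be the part of order $i$ in the Taylor expansion. Then
$K_0=\partial_\xi^2+X(x)$. For $i\ge1$, $K_i$ is a sum of terms
$O(\lambda^i)\,\xi^\gamma\partial^{\gamma'}$ with $|\gamma|-|\gamma'|\ge i-2$.
Define $u_j(s,\xi)$ on $\mathbb R^d$ by
\begin{equation}
(\partial_s-K_0)u_j=\sum_{i=1}^jK_iu_{j-i},\qquad
u_0(0)=\partial^\alpha\delta,\qquad u_j(0)=0\quad(j\ge1).
\end{equation}
The Fourier transform of $u_j$ is the part of order $j$ of
$e^{s\bar K}(ip)^\alpha$.

Say that a finite sum $e^{-sp^2}\sum_\gamma p^\gamma c_\gamma(s)$ has index $l$
if $|c_\gamma(s)|\le C\min(1,s^{(l+|\gamma|)/2})$ for $0<s\le1$. Multiplication
by $p$ lowers the index by one, and $\partial^p$ raises it by one. Solving the
equation for $\partial_s-K_0$ with zero initial value raises it by two. By
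induction, the Fourier transform of $\lambda^{-j}u_j$ has index $j-|\alpha|$.
Therefore
\begin{equation}
|\partial^\gamma u_j|\le C\lambda^j\,s^{(j-|\alpha|-|\gamma|-d)/2}\,e^{-\xi^2/5s}.
\label{eq:uj}
\end{equation}
Summing over loops gives the bound $C\nu\lambda^j$ for the term of order $j$. It
is therefore enough to prove \eq{local} for $n\ge d+|\alpha|+1$.

Let $\chi$ be a smooth cutoff, equal to $1$ in the ball of radius $\rho$ and
supported inside that of radius $2\rho$. Put
$u=\chi(\lambda\xi)\sum_{j\le n}u_j$. Then
\begin{equation}
(\partial_s-K)u=-\chi\sum_{j\le n}\Big(K-\sum_{i\le n-j}K_i\Big)u_j
-[K,\chi]\sum_{j\le n}u_j .
\end{equation}
By Taylor's theorem and \eq{uj}, the first sum is bounded by
$C\lambda^{n+1}s^{(n-1-|\alpha|-d)/2}e^{-\xi^2/8s}$. The second term obeys the
same bound. Indeed it is supported in $|\xi|\ge\rho/\lambda$, where the Gaussian
supplies any power of $\lambda^2s$. For our $n$, both are at most
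$C\lambda^{n+1}e^{-\xi^2/8}$.

Now return to $M$ by summing over preimages,
\begin{equation}
\tilde u(s,x')=\sum_{\exp_x\xi=x'}\Omega_\xi\,u(s,\xi).
\end{equation}
This operation commutes with $K$, because $\exp_x$ is a local isometry for the
pulled-back metric and $u$ has compact support. Thus
$|(\partial_s-K)\tilde u|\le C\nu\lambda^{n+1}$ everywhere, and
$\tilde u\to\partial^\alpha\delta_x$ as $s\to0$.

Kato's inequality \cite{HSU} gives
$|e^{sK}\psi|\le e^{b_0s}e^{s\nabla^2}|\psi|$ pointwise, with $\nabla^2$ the
scalar Laplacian. So $e^{sK}$ has norm at most $e^{b_0s}$ on bounded sections.
Duhamel's formula then yields
$|\tilde u(t)-e^{tK}\partial^\alpha\delta_x|\le C\nu\lambda^{n+1}$. Finally set
$x'=x$. The loops with $|y|>\rho/\lambda$ contribute at most
$C\nu\lambda^{n+1}$, by \eq{uj}. The others give the integral in \eq{local}.

\section{The cyclic property}
\label{app:B}

Let $u$ be a series in $\cB$, polynomial in each degree and without constant
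term, such that $Eu\equiv0$. We show that $u$ is a sum of terms $Lc$ and
$\kappa(a,b)$.

These terms themselves satisfy the hypothesis. For $Lc$ this is clear. For
$\kappa(a,b)$ it follows from
\begin{equation}
\Delta^lab\equiv b\,\Delta^la=\sum_j\binom lj\Delta^{l-j}(L^jb)\,a ,
\end{equation}
on applying $\theta^l/l!$ and summing over $l$.

Consider the part of $u$ with the fewest letters $\Delta$. Let $u_*$ be its
component with $l\ge1$ letters $N$. Then $u_*\equiv0$. Write $\sim$ for equality
modulo terms $Lc$ and $[a,b]$ with $a,b,c\in\cB$. Any factor of a monomial can
be brought to the front and freed of its $L$'s:
\begin{equation}
a\,(L^jN)\,b\sim N\,(-L)^j(ba).
\end{equation}
Summing over the $l$ factors of every monomial gives $l\,u_*\sim N\,Q$. The
polynomial $Q$ is the cyclic derivative \cite{RSS} of $u_*$ with respect to $N$.
It is characterized by $\delta u_*\equiv\delta N\,Q$, where $\delta N$ is a new
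free letter. Since $u_*\equiv0$, we have $Q=0$, and so $u_*\sim0$.

The lowest part of $u$ is therefore of the form $Lc+\sum_i[a_i,b_i]$.
Subtracting $Lc+\sum_i\kappa(a_i,b_i)$ from $u$ removes that part and preserves
the hypothesis. Iteration proves the claim.

\section{Gauge field terms}
\label{app:C}

In flat space and the radial gauge,
$e^{s\Delta}\delta_x=(4\pi s)^{-d/2}e^{-\xi^2/4s}\sum_ks^ka_k(\xi)$, with
$a_0=1$ and $(k+\xi\cdot\partial_\xi)a_k=D^2a_{k-1}$. The connection is read
from \eq{bar} with $i\partial^p\to\xi$. In the next formula we use \eq{abbr}
with $2ip$ replaced by $\xi$. With the Bianchi identity and $J_{\mu\mu}=0$, the
recursion gives, through fifth order,
\begin{eqnarray}
a_1&=&\frac16W_{\mu\mu}+\frac1{12}\big(W'_{\mu\mu}+W_\mu W_\mu\big)
+\frac1{40}W''_{\mu\mu}+\frac1{30}W_\mu W'_\mu+\frac1{20}W'_\mu W_\mu,
\nonumber\\
\partial_\xi^2a_1&=&\frac16F_{\mu\nu}F_{\mu\nu}+\frac1{20}W_{\nu\nu\mu\mu}
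-\frac7{60}W_\mu J_\mu-\frac1{20}J_\mu W_\mu
+\frac1{10}F_{\mu\nu}F'_{\mu\nu}+\frac3{20}F'_{\mu\nu}F_{\mu\nu},
\nonumber\\
a_2&=&\frac1{12}F_{\mu\nu}F_{\mu\nu}
+\frac1{60}\big(W_{\nu\nu\mu\mu}+[W_\mu,J_\mu]\big)
+\frac1{30}F_{\mu\nu}F'_{\mu\nu}+\frac1{20}F'_{\mu\nu}F_{\mu\nu}.
\end{eqnarray}
The Fourier transform is, to the same order,
\begin{equation}
\cU(s)\,1=\big[1+s\,a_1+s^2(a_2+\partial_\xi^2a_1)\big]_{\xi=-2isp}.
\end{equation}
Acting on $-\log N$ replaces $s^l$ by $-(l-1)!\,N^l$ for $l\ge1$. This gives the
terms shown in \eq{M5}.

\end{document}
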